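# Matrix completion over finite fields: polynomial-time algorithms and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an $n\times n$ matrix of rank $r$ over the finite field $\mathbb F_q$ from randomly sampled entries. The efficient algorithm for which guarantees were available treats $q=2$ and uses more than $n^{2-1/(r+1)}$ entries. We show that $O(n(K+\log n))$ entries suffice in polynomial time, where $K=(q^r-1)/(q-1)$, for every matrix whose row and column spaces have constant relative distance, provided that $q^{r+1}\log n\le n$. When $K=o(\log n)$, our algorithm attains the information-theoretic threshold, constant included. For random matrices with $K\gg\log n$ and $q^r\ll\sqrt n$, we prove exact recovery from $(1+\varepsilon)Kn$ entries. Conversely, for $K\le n^{1/40}$, polynomials of degree $n^{1/40}$ cannot predict a missing entry from $(1-\varepsilon)(K-1)n$ entries, although $O(n\log n)$ entries determine the matrix.

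*Keywords:* matrix completion, finite fields, singular value thresholding, low-degree polynomials.

## 1 Introduction

Let $M$ be an $n\times n$ matrix of small rank $r$ over a finite field $\mathbb F_q$. We see a random sample of its entries and want to fill in the others. In the language of coding, the rows of $M$ are words of an unknown linear code, received through an erasure channel. The problem is motivated by index and network coding. It is NP-hard in the worst case [11], and its information-theoretic aspects were studied in [16, 17].

Over the real numbers, nuclear-norm minimization [6] and spectral methods [9, 10] need a number of entries that is nearly linear in $n$. These methods rely on norms and singular values, which $\mathbb F_q$ does not provide.

Saunderson, Fazel and Hassibi [12] raised the question of efficient algorithms with recovery guarantees over finite fields, and gave one for $\mathbb F_2$. It tests parity checks on up to $r+1$ rows, using the columns in which all of these rows are observed. It runs in time $O(n^{2r+3})$, and its guarantee for random matrices requires more than $n^{2-1/(r+1)}$ entries. Soleymani, Liu, Mahdavifar and Balzano [15] refined this analysis and pointed out the absence of efficient algorithms for general $q$. They proposed a belief propagation method, which they evaluated by simulation.

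This leaves two questions. Does a nearly linear number of entries suffice in polynomial time? How does that number depend on $q$ and $r$? We answer the first question, and we answer the second sharply relative to low-degree polynomial estimators.

### 1.1 Contributions and related work

Let $d$ be the expected number of observed entries per row. Our results are governed by the number of lines through the origin of $\mathbb F_q^r$,
$$K=\frac{q^r-1}{q-1}.$$

* For every matrix of rank at most $r$ and every $d\ge\log n$, we recover all but a fraction $O(K/d)$ of the entries (Theorem 1).
* If the row and column spaces have relative distance $\delta$, we recover $M$ exactly when $d\ge(1+\varepsilon)\delta^{-1}\log n+C_\varepsilon\delta^{-2}K$ (Theorem 3). The first term cannot be reduced (Proposition 5).
* For random matrices with $K\gg\log n$ and $q^r\ll\sqrt n$, we recover $M$ exactly when $d\ge(1+\varepsilon)K$ (Theorem 4).
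* Low-degree polynomials fail when $d\le(1-\varepsilon)(K-1)$ and $d\le n^{1/40}$ (Theorem 6).

The running times are polynomial in $n$, with an exponent that does not depend on $q$ or $r$.

We apply multiplicative characters of $\mathbb F_q$ to the entries, which gives bounded complex matrices of rank at most $K$. For $q=2$, the fact that real rank is at most exponential in binary rank is standard in communication complexity. For fixed $q$ and $r$ and a well-spread matrix, one could combine it with real matrix completion, or with biclustering methods in the spirit of [1, 18]. Our concern is with arbitrary matrices, growing $q$ and $r$, and sharp constants.

For bounded real matrices, error bounds free of logarithms were obtained by Keshavan, Montanari and Oh [9] and by Klopp [10]. Klopp derives them from the sharp norm estimates of Bandeira and van Handel [3]. Theorem 1 uses the same mechanism, with the norm estimate of [4]. Theorem 4 exploits the emergence of outlying singular values [2, 5], which we prove in the form we need, with growing rank.

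The low-degree approach to estimation comes from [8, 13]. Sharp lower bounds at the Kesten–Stigum threshold of the stochastic block model were proved in [7, 14]. We follow the dual-certificate strategy of Sohn and Wein [14]. Our observations carry no noise, and we construct the certificate by Möbius inversion of posterior means.

### 1.2 Organisation of the paper

Section 2 describes the model and fixes notation. Section 3 presents the algorithms and their guarantees. Section 4 contains the lower bounds. All proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Model and sampling scheme

Throughout, $r\ge2$ and
$$M_{ij}=\langle u_i,v_j\rangle,\qquad u_i,v_j\in\mathbb F_q^r,\quad i,j\in[n].$$
We call $u_i$ and $v_j$ the *labels* of row $i$ and column $j$.

Let $\eta_{ij}$ be independent Bernoulli$(p)$ variables, independent of $M$. We observe $Y_{ij}=M_{ij}$ if $\eta_{ij}=1$, and $Y_{ij}=*$ otherwise. The *intensity* of the sample is $d=pn$. The parameters are known and may depend on $n$.

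A sample of intensity $d$ can be used to simulate independent samples whose intensities sum to at most $d$. Indeed, their union is a Bernoulli sample of intensity at most $d$.

Exact recovery requires the matrix to be spread out. We use either of the following conditions.

**Assumption 1.** For every nonzero $x\in\mathbb F_q^r$, at least $\delta n$ of the numbers $\langle u_i,x\rangle$ are nonzero, and so are at least $\delta n$ of the numbers $\langle x,v_j\rangle$.

Equivalently, $M$ has rank $r$, and its row and column spaces are codes of relative distance at least $\delta$.

**Assumption 2.** The labels are independent and uniform on $\mathbb F_q^r\setminus\{0\}$.

Put $N=q^r-1$ and $\delta_0=q^{r-1}/K\in(1/2,1)$. We call the labels *balanced* if each nonzero vector occurs $(1+o(1))n/N$ times among the rows and among the columns. By the Chernoff bound, this holds with high probability under Assumption 2 when $N\log n=o(n)$. Balanced labels satisfy Assumption 1 with $\delta=(1+o(1))\delta_0$.

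### 2.2 Notation

* $\|\cdot\|$ is the operator or Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, and $\operatorname{dist}$ is the Hamming distance.
* $A\circ B$ is the entrywise product. For a function $\phi$ on $\mathbb F_q$, $\phi(M)$ is the matrix $(\phi(M_{ij}))$. The matrix $(\eta_{ij}-p)$ is written $\eta-p$.
* A *character* is a homomorphism $\psi:\mathbb F_q^*\to\mathbb C^*$, extended by $\psi(0)=0$.
* A *line* of a matrix is a row or a column.
* Logarithms are natural. The positive constants $C,c$ may change between occurrences. They are absolute in the statements. In the proofs they may depend on fixed parameters where indicated.
* "With high probability" means with probability $1-o(1)$. We always take $n$ sufficiently large, and we count a singular value decomposition as a polynomial-time operation.

## 3 Completion by thresholding of characters

### 3.1 Algorithms

The first algorithm estimates most of the entries.

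**Algorithm 1.**

1. For each character $\psi$, let $\widehat W_\psi$ be the singular value decomposition of $p^{-1}\eta\circ\psi(M)$, truncated to its $K$ leading terms.
2. Output $\widehat M$, where $\widehat M_{ij}$ minimizes $\sum_\psi|(\widehat W_\psi)_{ij}-\psi(c)|^2$ over $c\in\mathbb F_q$.

The second algorithm turns an approximate grouping of equal rows and equal columns into an exact solution. Suppose we are given sets $R_i\subset[n]$ of rows and sets $S_j\subset[n]$ of columns. Call row $i$ *well matched* if
$$|R_i|\ge\frac{\gamma n}{5q^r}\qquad\text{and}\qquad u_{i'}=u_i\ \text{ for at least three quarters of the } i'\in R_i .$$
Define well-matched columns in the same way. The sets form a *$\gamma$-clustering* if at most $\gamma n$ rows and at most $\gamma n$ columns are not well matched.

**Algorithm 2.** *Input:* the sets $R_i,S_j$, the parameters $\gamma,\delta$, and two independent samples.

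1. Let $\widetilde M_{ij}$ be the most frequent value of the first sample in $R_i\times S_j$. Break ties arbitrarily.
2. Repeat the following trial at most $n^2$ times.
   * Draw $\lceil 8r/\delta\rceil$ rows and as many columns, uniformly with replacement.
   * If they contain a nonsingular $r\times r$ submatrix $\widetilde M_{I_0J_0}$, put $M'=\widetilde M_{\cdot J_0}\widetilde M_{I_0J_0}^{-1}\widetilde M_{I_0\cdot}$.
   * Stop if the support of $M'-\widetilde M$ can be covered by at most $2\gamma n$ lines. This is a bipartite vertex cover problem.
3. Factor $M'_{ij}=\langle u_i',v_j'\rangle$. For each $i$, choose $\hat u_i\in\mathbb F_q^r$ to minimize the number of entries $(i,j)$ of the second sample with $\langle\hat u_i,v_j'\rangle\ne M_{ij}$.
4. Solve the linear equations $\langle\hat u_i,\hat v_j\rangle=M_{ij}$ of the second sample for the $\hat v_j$. Output $(\langle\hat u_i,\hat v_j\rangle)$.

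The third algorithm finds a clustering of a random matrix. If $q>2$, let $\mathcal F$ be the set of nontrivial characters, and put $\sigma^2=\delta_0$. If $q=2$, let $\mathcal F$ consist of the single function $\phi(c)=(-1)^c+1/K$, and put $\sigma^2=1-K^{-2}$. Write $\operatorname{avg}$ for the average over $\phi\in\mathcal F$. For $\varepsilon\in(0,1)$, set
$$\theta=\sqrt{1+\varepsilon/2},\qquad \omega=1-\theta^{-2},\qquad t_0=1+\tfrac12(\theta+\theta^{-1}).$$

**Algorithm 3.** *Input:* independent samples $\eta^{(1)},\eta^{(2)}$ of intensities $d_1=\theta^2K$ and $d_2=\varepsilon K/4$.

1. For each $\phi\in\mathcal F$, let $Q_\phi$ be the projection onto the left singular vectors of $\eta^{(1)}\circ\phi(M)$ whose singular values exceed $t_0\sigma\sqrt{d_1}$.
2. Obtain $Q'_\phi$ from $Q_\phi$ by setting row $i$ and column $i$ to zero whenever $(Q_\phi)_{ii}>K^{5/4}/n$.
3. Let $a_{\phi,j}$ be column $j$ of $(n/d_2)\,\eta^{(2)}\circ\phi(M)$. Put
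$$G_{jj'}=\operatorname{avg}\,a_{\phi,j}^*Q'_\phi a_{\phi,j'},\qquad S_j=\{j'\ne j:\ \operatorname{Re}G_{jj'}\ge\omega\sigma^2n/2\}.$$
4. Construct the sets $R_i$ in the same way from the transposed samples.

### 3.2 Upper bounds

Our first result needs neither assumption.

**Theorem 1.** *Let $q\le n$, and let $M$ have rank at most $r$. With probability at least $1-n^{-2}$, the output of Algorithm 1 satisfies*
$$\frac{\operatorname{dist}(\widehat M,M)}{n^2}\le C\,\frac{K(d+\log n)}{d^2}.$$

Both exact recovery results pass through the following statement.

**Proposition 2.** *Let Assumption 1 hold, and let $q^r\le n$. Let $0<\kappa\le1/20$ and $\gamma=\kappa^2\delta/4$. Give Algorithm 2 a $\gamma$-clustering and two samples, independent of it, with intensities*
$$d'\ge C\,\frac{q^{2r}\log n}{\gamma^2n},\qquad d''\ge(1+5\kappa)\frac{\log(nq^r)}{\delta}.$$
*Then it runs in polynomial time and returns $M$ with probability $1-O(n^{-\kappa})$.*

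Combining Algorithms 1 and 2 gives a guarantee for deterministic matrices.

**Theorem 3.** *Fix $\varepsilon\in(0,1)$. Let Assumption 1 hold, and let $q^{r+1}\log n\le n$. If*
$$d\ge(1+\varepsilon)\frac{\log n}{\delta}+\frac{CK}{\varepsilon^4\delta^2},$$
*then a polynomial-time algorithm returns $M$ with high probability.*

For random matrices, Algorithms 3 and 2 bring the constant in front of $K$ down to one.

**Theorem 4.** *Fix $\varepsilon\in(0,1)$. Let Assumption 2 hold, with $K/\log n\to\infty$ and $q^r=o(\sqrt n)$. If $d\ge(1+\varepsilon)K$, then a polynomial-time algorithm returns $M$ with high probability.*

**Remark 1.** The field size may grow in all of these statements. For example, if $\log n\ll q\ll n^{1/4}$, a random matrix of rank two can be completed efficiently from $(1+\varepsilon)q$ entries per row.

## 4 Lower bounds

We first locate the information-theoretic limit.

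**Proposition 5.** *Fix $\varepsilon\in(0,1)$.*

*(a) Suppose that the row space or the column space of $M$ contains a vector with exactly $\delta n$ nonzero coordinates, where $\delta n/\log n\to\infty$. If $d\le(1-\varepsilon)\delta^{-1}\log n$, then with high probability another matrix of rank at most $r$ agrees with all the observations.*

*(b) Let Assumption 1 hold, and let $q^{2r}\le n$. If $d\ge C\delta^{-2}\log n$, then an algorithm using exhaustive search returns $M$ with high probability.*

Thus the term $K$ is not needed for identifiability. The next theorem shows that it is needed for low-degree estimators.

Put $e_0=(1,1)$. An estimator has *degree at most $D$* if it is a sum of real functions, each depending on at most $D$ of the variables $Y_e$ with $e\ne e_0$. This class contains all polynomials of degree $D$ in the indicators $\mathbf 1\{Y_e=c\}$.

**Theorem 6.** *Fix $\varepsilon\in(0,1)$, and let Assumption 2 hold. Suppose that*
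$$d\le(1-\varepsilon)(K-1),\qquad \max(d,D)\le n^{1/40}.$$
*For $n\ge n_0(\varepsilon)$, every estimator $f$ of degree at most $D$ and every $g:\mathbb F_q\to[0,1]$ satisfy*
$$\operatorname{Cov}\big(f,g(M_{11})\big)^2\le n^{-1/2}\operatorname{Var}f .$$
*In particular, $\mathbb E(f-g(M_{11}))^2\ge\operatorname{Var}g(M_{11})-n^{-1/2}$.*

Since $q^r\le K^2$, the preceding results give the following picture.

**Corollary 7.** *Fix $\varepsilon\in(0,1)$, and let Assumption 2 hold.*

*(i) Let $K=o(\log n)$. With high probability, $M$ is recovered in polynomial time if $d\ge(1+\varepsilon)\delta_0^{-1}\log n$, and is not determined by the observations if $d\le(1-\varepsilon)\delta_0^{-1}\log n$.*

*(ii) Let $\log n\ll K\le n^{1/40}$. With high probability, $M$ is recovered in polynomial time if $d\ge(1+\varepsilon)K$, and by exhaustive search if $d\ge C\log n$. If $d\le(1-\varepsilon)K$, estimators of degree $n^{1/40}$ do asymptotically no better than a constant.*

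**Remark 2.** Theorem 6 concerns a restricted class of estimators. It is not a proof of hardness for all efficient algorithms: in some other noiseless problems, Gaussian elimination outperforms low-degree polynomials. We have not optimized the exponent $1/40$. When $K\asymp\log n$, our bounds determine the threshold only up to a constant factor.

## Appendix

We use one external estimate on random matrices, in the following form. It is derived in Appendix G.

**Lemma 8.** *Let $W\in\mathbb C^{n\times n}$ satisfy $|W_{ij}|\le2$. Suppose that every line of $W$ has squared norm at most $\tau n$, where $\tau\ge1/4$. With probability at least $1-n^{-3}$,*
$$\|(\eta-p)\circ W\|\le\sqrt\tau\,\Big((2+Cn^{-1/12})\sqrt d+C\sqrt{\log n}\Big).$$

## A Proof of Theorem 1

Fix a character $\psi$ and put $W=\psi(M)$. Row $i$ of $W$ vanishes if $u_i=0$. Replacing $u_i$ by $tu_i$ multiplies this row by $\psi(t)$. Hence $\operatorname{rank}W\le K$.

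Let $\Delta=p^{-1}(\eta-p)\circ W$. The matrix $\widehat W_\psi$ is a best approximation of $W+\Delta$ of rank at most $K$ in operator norm, so $\|\widehat W_\psi-W\|\le2\|\Delta\|$. This difference has rank at most $2K$. By Lemma 8 and a union bound over the $q-1$ characters, with probability at least $1-n^{-2}$ we have, for all $\psi$,
$$\|\widehat W_\psi-\psi(M)\|_F^2\le8K\|\Delta\|^2\le CKn^2\,\frac{d+\log n}{d^2}.$$

The vectors $(q-1)^{-1/2}(\psi(c))_\psi$ with $c\ne0$ are orthonormal, and the vector for $c=0$ is zero. Any two of these $q$ vectors are therefore at distance at least one. A decoding error requires a perturbation of norm at least $1/2$. Consequently,
$$\operatorname{dist}(\widehat M,M)\le\frac4{q-1}\sum_\psi\|\widehat W_\psi-\psi(M)\|_F^2 ,$$
which proves the theorem. ∎

## B Proof of Proposition 2

For independent $X\sim\mathrm{Bin}(a,p)$ and $X'\sim\mathrm{Bin}(b,p)$, and for $0<t<1$,
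$$\mathbb P(X\le X')\le\mathbb E\,t^{X-X'}\le\exp\big(-pa(1-t)+pb(t^{-1}-1)\big).\tag{1}$$
Let $I^*$ and $J^*$ be the sets of well-matched rows and columns.

**1.** For $(i,j)\in I^*\times J^*$, the block $R_i\times S_j$ has $m\ge(\gamma n/5q^r)^2$ entries. At least $9m/16$ of them equal $M_{ij}$. By (1) with $t=7/8$,
$$\mathbb P(\widetilde M_{ij}\ne M_{ij})\le\exp\Big(-\frac{d'm}{128n}\Big)\le n^{-3}.$$
We may thus assume that $\widetilde M=M$ on $I^*\times J^*$.

**2.** A trial draws only well-matched rows and columns with probability at least
$$(1-\gamma)^{18r/\delta}\ge e^{-9\kappa^2r}\ge q^{-r}\ge 1/n.$$
Condition on this event. While the labels of the drawn rows span a proper subspace, the next row enlarges it with probability at least $\delta-\gamma\ge\delta/2$. The expected number of draws needed to span $\mathbb F_q^r$ is at most $2r/\delta$. By Markov's inequality, the drawn row labels fail to span with probability at most $1/4$. The same holds for the columns.

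When both families span, the trial finds a nonsingular submatrix. The identity $M=M_{\cdot J_0}M_{I_0J_0}^{-1}M_{I_0\cdot}$ then shows that $M'=\widetilde M$ on $I^*\times J^*$, so the algorithm stops. Hence some trial is accepted with probability at least $1-e^{-n/2}$.

**3.** For any accepted $M'$, the support of $M'-M$ is covered by at most $4\gamma n$ lines. Thus $M'=M$ on a set $I\times J$ with $|I^c|,|J^c|\le4\gamma n=\kappa^2\delta n$.

By Assumption 1, $M_{IJ}$ has rank $r$. Two rank factorizations of it differ by an invertible change of basis. We may therefore assume that $v_j'=v_j$ for all $j\in J$.

**4.** Fix $i$ and $x\ne u_i$. The vector $x$ predicts $M_{ij}$ incorrectly for at least $(1-\kappa^2)\delta n$ columns $j\in J$. The vector $u_i$ can be incorrect only on $J^c$. The second sample is independent of $M'$. By (1) with $t=\kappa$, the probability that $x$ does at least as well as $u_i$ is at most
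$$\exp\big(-\delta d''[(1-\kappa^2)(1-\kappa)-\kappa]\big)\le e^{-(1-3\kappa)\delta d''}\le(nq^r)^{-1-\kappa}.$$
By a union bound, $\hat u_i=u_i$ for all $i$, except with probability $n^{-\kappa}$.

The equations for column $j$ then determine $v_j$, unless some $x\ne0$ is orthogonal to all the row labels sampled in that column. This happens for some $j$ with probability at most $nq^re^{-\delta d''}\le n^{-\kappa}$.

All steps take polynomial time, because $q^r\le n$ and we may assume $\delta\ge1/n$. ∎

## C Proof of Theorem 3

Put $\kappa=\varepsilon/20$ and $\gamma=\kappa^2\delta/4$. Split the observations into three samples of intensities
$$d_1=\kappa\log n+\frac{C_1K}{\kappa^3\delta^2},\qquad d'=\frac{C_2K}{\gamma^2},\qquad d''=(1+5\kappa)\frac{\log n+2K}{\delta}.$$
Their sum is at most $d$ if the constant in the theorem is large enough. The last two samples meet the requirements of Proposition 2, because $q^{2r}\log n/n\le q^{r-1}\le K$ and $r\log q\le2K$.

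Apply Algorithm 1 to the first sample. For large $C_1$, Theorem 1 gives, with high probability,
$$\operatorname{dist}(\widehat M,M)\le\gamma\delta n^2/50.\tag{2}$$
It remains to construct a $\gamma$-clustering from any matrix satisfying (2). Set
$$R_i=\{i':\operatorname{dist}(\widehat M_{i\cdot},\widehat M_{i'\cdot})\le\delta n/5\}.$$
Call a row of $\widehat M$ *accurate* if it has at most $\delta n/10$ errors. By (2), at most $\gamma n/5$ rows are inaccurate.

For $u\in\mathbb F_q^r$, let $B_u$ be the set of rows of $\widehat M$ within distance $3\delta n/10$ of the word $(\langle u,v_j\rangle)_j$. These sets are disjoint by Assumption 1. Let $a_u$ and $b_u$ count the accurate and inaccurate rows of $B_u$. The accurate ones are exactly the accurate rows with label $u$.

If $i$ is accurate and has label $u$, then $R_i$ contains these $a_u$ rows and is contained in $B_u$. So $i$ is well matched unless $a_u<3b_u$ or $a_u<\gamma n/(5q^r)$. These two exceptions account for at most $3\gamma n/5$ and $\gamma n/5$ rows, respectively. Together with the inaccurate rows, at most $\gamma n$ rows are not well matched.

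The columns are treated in the same way, and Proposition 2 completes the proof. ∎

## D Proof of Theorem 4

Constants in this proof may depend on $\varepsilon$. Condition on balanced labels, so that Assumption 1 holds with $\delta=1/3$.

Algorithm 3 uses total intensity $(1+3\varepsilon/4)K$. The remaining intensity $\varepsilon K/4\gg\log n$ is enough for Proposition 2 with $\kappa=1/20$. It therefore suffices to show that all but $o(n)$ columns are well matched, with high probability. The rows follow by transposition.

**1. The signal.** For nonzero $v,v'$, define
$$\Gamma_\phi(v,v')=\frac1N\sum_{u\ne0}\overline{\phi(\langle u,v\rangle)}\,\phi(\langle u,v'\rangle).$$
If $q>2$, this equals $\sigma^2\phi(t)$ when $v'=tv$, and it vanishes when $v,v'$ are linearly independent. If $q=2$, then $N=K$ and $\Gamma_\phi=(1+K^{-1})(I-K^{-1}\mathbf 1\mathbf 1^{\mathsf T})$.

In both cases $\Gamma_\phi$ has $k\in\{K-1,K\}$ nonzero eigenvalues, all equal to $N\sigma^2/k$. Moreover,
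$$\operatorname{avg}\Gamma_\phi(v,v)=\sigma^2\ge\tfrac12,\qquad \operatorname{avg}\Gamma_\phi(v,v')\le0\quad(v\ne v').\tag{3}$$

Write $W_\phi=\phi(M)$, with columns $W_{\phi,j}$. Its entries have modulus at most $2$. By balance, uniformly in all indices,
$$W_{\phi,j}^*W_{\phi,j'}=n\,\Gamma_\phi(v_j,v_{j'})+o(n),\tag{4}$$
and similarly for rows.

Let $\Phi=(\phi(\langle u,v\rangle))_{u,v\ne0}$, so that $\Phi^*\Phi=N\Gamma_\phi$. The matrix $W_\phi$ has the same nonzero singular values as $D_1^{1/2}\Phi D_2^{1/2}$, where $D_1,D_2$ are the diagonal matrices of label counts. Hence
$$\operatorname{rank}W_\phi\le K,\qquad\text{and its nonzero singular values are }(1+o(1))\,\sigma n/\sqrt K.\tag{5}$$

Let $P_\phi$ be the projection onto the column space of $W_\phi$. The following lemma is proved in Appendix H.

**Lemma 9.** *With high probability, $\operatorname{rank}Q_\phi\le K$ for all $\phi$, and*
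$$\operatorname{avg}\|P_\phi Q_\phi P_\phi-\omega P_\phi\|=o(1).$$

Fix a first sample with these properties. Since $\operatorname{tr}Q_\phi\le K$, Step 2 of Algorithm 3 removes at most $nK^{-1/4}$ indices. This changes $W_{\phi,j}^*Q_\phi W_{\phi,j'}$ by at most $8nK^{-1/8}$. By (4) and Lemma 9,
$$m_{jj'}:=\operatorname{avg}W_{\phi,j}^*Q'_\phi W_{\phi,j'}=\omega n\operatorname{avg}\Gamma_\phi(v_j,v_{j'})+o(n),$$
uniformly in $j,j'$.

Say that $j'\ne j$ is *misplaced* for $j$ if the statements $j'\in S_j$ and $v_{j'}=v_j$ have different truth values. By (3), this requires $|G_{jj'}-m_{jj'}|\ge\omega n/6$.

**2. A tail bound.** Put $p_2=d_2/n$. Let $(b_\phi)$ be fixed vectors with
$$\operatorname{avg}b_\phi^*Q'_\phi b_\phi\le K^{1/4}n.\tag{6}$$
For any column $l$,
$$\operatorname{avg}b_\phi^*Q_\phi'(a_{\phi,l}-W_{\phi,l})=\sum_i\Big(\frac{\eta^{(2)}_{il}}{p_2}-1\Big)\beta_i,\qquad \beta_i=\operatorname{avg}\,\overline{(Q'_\phi b_\phi)_i}\,(W_\phi)_{il}.$$
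Since $0\preceq Q'_\phi\preceq I$, we have $\sum_i|\beta_i|^2\le4K^{1/4}n$. The Cauchy–Schwarz inequality $|(Q'b)_i|^2\le Q'_{ii}\,b^*Q'b$ gives $|\beta_i|\le2K^{3/4}$.

The sum therefore has independent centered terms bounded by $CnK^{-1/4}$, and variance at most $Cn^2K^{-3/4}$. By Bernstein's inequality, its modulus reaches $\omega n/12$ with probability at most $4e^{-cK^{1/4}}$.

**3. The clustering.** Call $j$ *regular* if (6) holds for $b_\phi=a_{\phi,j}$. We have
$$\mathbb E\,a_{\phi,j}^*Q'_\phi a_{\phi,j}\le4n+4\operatorname{tr}(Q'_\phi)/p_2\le Cn.$$
Thus $j$ is regular with probability $1-O(K^{-1/4})$. For $j'\ne j$, write
$$G_{jj'}-m_{jj'}=\operatorname{avg}a_{\phi,j}^*Q'_\phi(a_{\phi,j'}-W_{\phi,j'})+\operatorname{avg}(a_{\phi,j}-W_{\phi,j})^*Q'_\phi W_{\phi,j'}.$$
Apply Step 2 to the first term, conditionally on column $j$. Apply it to the conjugate of the second term with $b_\phi=W_{\phi,j'}$, which satisfies (6). We obtain
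$$\mathbb P(j\text{ is regular and }j'\text{ is misplaced for }j)\le8e^{-cK^{1/4}}=o(1/N),$$
because $N\le K^2$.

By Markov's inequality, each $j$ has at most $n/(10N)$ misplaced columns with probability $1-o(1)$. In that case $S_j$ contains at least $0.8\,n/N$ columns with label $v_j$ and at most $0.1\,n/N$ others, so $j$ is well matched. One more application of Markov's inequality finishes the proof. ∎

## E Proof of Proposition 5

(a) By symmetry, suppose that the vector lies in the row space. Since $p\to0$, a given row has no observation on its support with probability $(1-p)^{\delta n}\ge n^{-1+\varepsilon/2}$. The rows are sampled independently, so with high probability this happens for some row. Adding the vector to that row changes neither the observations nor the bound on the rank.

(b) Take $\kappa=1/20$ and $\gamma=\kappa^2\delta/4$. Let $\widehat M$ be any matrix of rank at most $r$ that agrees with a sample of intensity $d_1=C_1\delta^{-2}\log n$. There are at most $q^{2rn}\le n^n$ matrices of rank at most $r$. So (2) fails with probability at most $n^n\exp(-d_1n\gamma\delta/50)$, which is $o(1)$ for large $C_1$.

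Appendix C now gives a $\gamma$-clustering. As $q^{2r}\le n$, Proposition 2 needs further intensity $O(\delta^{-2}\log n)$. ∎

## F Proof of Theorem 6

Put $x=g(M_{11})-\mathbb Eg(M_{11})$, so that $|x|\le1$. We view entries as edges of the complete bipartite graph on the rows and columns. For a set $H$ of edges with $e_0\notin H$, define
$$x_H=\mathbb E[x\mid M_H],\qquad h_H=\sum_{H'\subset H}(-1)^{|H\setminus H'|}x_{H'}.$$

**1. A dual certificate.** Let
$$h=\sum_{|H|\le D}h_H\prod_{e\in H}\frac{\eta_e-p}{1-p}.$$
Estimators of degree at most $D$ are spanned by the functions $f=F(M_S)\prod_{e\in S}\eta_e$ with $|S|\le D$ and $e_0\notin S$. For such $f$, averaging over $\eta$ and using Möbius inversion gives
$$\mathbb E[fh]=p^{|S|}\,\mathbb E\Big[F(M_S)\sum_{H\subset S}h_H\Big]=p^{|S|}\,\mathbb E[F(M_S)\,x_S]=\mathbb E[fx].$$
So $\mathbb E[fh]=\mathbb E[fx]$ for every $f$ of degree at most $D$. Apply this to $f-\mathbb Ef$. By Cauchy–Schwarz, it suffices to show that
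$$\mathbb Eh^2=\sum_{|H|\le D}\Big(\frac p{1-p}\Big)^{|H|}\mathbb Eh_H^2\le n^{-1/2}.\tag{7}$$

**2. The contributing graphs.** For fixed $u\ne0$ and uniform $v\ne0$, the law $\nu$ of $\langle u,v\rangle$ does not depend on $u$:
$$N\nu(0)=q^{r-1}-1,\qquad N\nu(c)=q^{r-1}\quad(c\ne0).$$
Thus the value of an edge is independent of the labels of all vertices other than either one of its endpoints.

It follows that deleting a pendant edge $e\ne e_0$ of $H\cup\{e_0\}$ does not change $x_H$. If $e_0$ is pendant, then $x_H=0$. Edges in components that do not contain $e_0$ are also irrelevant. Hence $h_H=0$ unless $H\cup\{e_0\}$ is connected and has minimum degree at least two.

Fix such an $H$. Its *branch vertices* are the endpoints of $e_0$ and the vertices of degree at least three in $H\cup\{e_0\}$. Let $b$ be their number. They divide $H$ into a family $\mathcal P$ of $s$ paths, possibly closed, whose interior vertices are not branch vertices.

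Put $k=s+1-b$. This is the number of edges minus the number of vertices of $H\cup\{e_0\}$, so $k\ge0$. Counting degrees at the branch vertices gives $2(s+1)\ge3(b-2)+4$. Therefore
$$b\le2k+2,\qquad s\le3k+1,\qquad b\le2s\le2D.\tag{8}$$

A proper subset of a path can be removed by successive deletions of pendant edges. The sum defining $h_H$ therefore collapses to
$$h_H=\sum_{\mathcal Q\subset\mathcal P}(-1)^{|\mathcal P\setminus\mathcal Q|}\,x_{\cup\mathcal Q}.\tag{9}$$

**3. Contraction along a path.** For $c\in\mathbb F_q$, define an $N\times N$ matrix by
$$T_c(u,v)=\frac{\mathbf 1\{\langle u,v\rangle=c\}}{N\nu(c)}.$$
It is symmetric and doubly stochastic. Let $\Pi$ be the projection onto constant vectors.

The $(u,u')$ entry of $N\sum_c\nu(c)T_c^2$ equals $q$ if $u=u'$. It equals $1$ if $u,u'$ are distinct and proportional. Otherwise it equals
$$\frac{q^{r-2}-1}{q^{r-1}-1}+\frac{q-1}q=1-\frac1{K-1}.$$
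Let $B(u,u')$ be the indicator that $u,u'$ are proportional, so that $\|B\|=q-1$. On the orthogonal complement of the constants,
$$\sum_c\nu(c)T_c^2=\frac1N\Big((q-1)I+\frac{B}{K-1}\Big).$$
Since $N=(q-1)K$, this operator has norm at most $1/(K-1)$. Each $T_c$ preserves the complement of the constants. By iteration, independent $c_1,\dots,c_m$ of law $\nu$ satisfy
$$\mathbb E\|T_{c_1}\cdots T_{c_m}-\Pi\|_F^2\le N(K-1)^{-m}.\tag{10}$$

Let $z$ denote the labels of the branch vertices. Given $z$, the values on different paths are independent. A path $\pi$ from $y$ to $y'$ takes the values $c_1,\dots,c_\ell$ with conditional probability $(1+\xi_\pi(z))\prod_t\nu(c_t)$, where
$$\xi_\pi(z)=N\,(T_{c_1}\cdots T_{c_\ell}-\Pi)(z_y,z_{y'}).$$
Since $T_{c_\ell}$ is a contraction,
$$\bar\xi_\pi:=\max_z|\xi_\pi(z)|\le N\|T_{c_1}\cdots T_{c_{\ell-1}}-\Pi\|_F.\tag{11}$$

**4. A bound on $h_H$.** Fix the values $M_H$. We claim that
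$$|h_H|\le5\prod_{\pi\in\mathcal P}\min(2,\,8s\bar\xi_\pi).\tag{12}$$
We may assume that all $\bar\xi_\pi>0$, since otherwise (9) vanishes. Call $\pi$ *weak* if $\bar\xi_\pi\le1/(4s)$.

In (9), fix which of the non-weak paths belong to $\mathcal Q$. Let $\mu$ be the posterior law of $z$ given their values. Define
$$\Psi(w)=\frac{\mathbb E_\mu\big[x\prod_{\pi\text{ weak}}(1+w_\pi\xi_\pi)\big]}{\mathbb E_\mu\big[\prod_{\pi\text{ weak}}(1+w_\pi\xi_\pi)\big]}.$$
By Bayes' rule, the corresponding part of (9) is, up to sign, the mixed difference of $\Psi$ between $0$ and $1$ in all its variables.

Put $\rho_\pi=1/(2s\bar\xi_\pi)\ge2$. On the polydisc $|w_\pi|\le\rho_\pi$, the product differs from $1$ by at most $e^{1/2}-1<2/3$. So $\Psi$ is holomorphic there, and $|\Psi|\le5$. Apply in each variable the formula
$$F(1)-F(0)=\frac1{2\pi i}\oint_{|w|=\rho}\frac{F(w)}{w(w-1)}\,dw.$$
Each weak path contributes a factor of at most $1/(\rho_\pi-1)\le4s\bar\xi_\pi$. Summing over the choices of non-weak paths contributes a factor $2$ for each of them. This proves (12).

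Now delete the last edge of every path. The remaining edges form pendant paths, so their values are independent with law $\nu$. Also $N\le(K-1)^2$, because $K\ge q+1$. Let $\ell_\pi$ be the length of $\pi$. Use (10) and (11) for the paths with $\ell_\pi>7$, and the bound $2$ for the others. Then (12) gives
$$\mathbb Eh_H^2\le25\prod_{\pi\in\mathcal P}64s^2\,(K-1)^{-(\ell_\pi-7)_+}.\tag{13}$$

**5. Summation.** Put $\tilde d=d/(1-p)$. For large $n$, we have $\tilde d\le(1-\varepsilon/2)(K-1)$ and $\tilde d\le2n^{1/40}$. Hence
$$\Sigma:=\sum_{\ell\ge1}\tilde d^{\,\ell}(K-1)^{-(\ell-7)_+}\le C_\varepsilon n^{7/40}.$$

Given $k$ and $b$, we have $s=b+k-1$. There are at most $(2n)^{b-2}$ choices for the branch vertices, and at most $b^{2s}$ choices for the endpoints of the paths. A path of length $\ell$ has at most $n^{\ell-1}$ possible interiors. By (8) and (13), these graphs contribute to (7) at most
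$$25\,(2n)^{b-2}\Big(\frac{64\,b^2s^2\,\Sigma}{n}\Big)^s\le25\,n^{-k-1}\Lambda^{3k+1},$$
where $\Lambda=\max(1,512D^4\Sigma)\le C'_\varepsilon n^{11/40}$. Therefore, for $n\ge n_0(\varepsilon)$,
$$\mathbb Eh^2\le\frac{25\Lambda}{n}\sum_{k\ge0}(2k+1)\Big(\frac{\Lambda^3}{n}\Big)^k\le n^{-1/2}.$$
This proves (7). The last assertion of the theorem follows by expanding $\operatorname{Var}(f-x)$. ∎

## G Proof of Lemma 8

We use Theorem 2.7 of [4] and the concentration inequality stated just before it.

**Proposition 10** ([4]). *Let $H$ be an $m\times m$ complex Hermitian matrix with independent centered upper-triangular entries. Suppose that, for some $\chi\ge1$ and $t>0$,*
$$\max_i\sum_j\mathbb E|H_{ij}|^2\le1,\qquad \mathbb E|H_{ij}|^2\le\frac\chi m,\qquad |H_{ij}|\le\frac1t,\qquad \max(1,t)\le m^{1/10}\chi^{-1/9}.$$
*Then $\mathbb E\|H\|\le2+C\sqrt{\log m}/t$, and $\mathbb P(|\|H\|-\mathbb E\|H\||\ge y)\le2e^{-ct^2y^2}$ for all $y\ge0$.*

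Let $H$ be the Hermitian dilation of $(\tau d)^{-1/2}(\eta-p)\circ W$. Here the dilation of $A$ is $\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$. The hypotheses hold with $m=2n$, $\chi=32$ and $t=\min(\sqrt d/4,\,n^{1/11})$. Taking $y=C\sqrt{\log n}/t$ proves the lemma. ∎

## H Proof of Lemma 9

Fix $\phi$, and write $W=W_\phi$, $d=d_1$, $p=d/n$ and $\eta=\eta^{(1)}$. All estimates below are uniform in $\phi$. Constants may depend on the fixed power $m$.

Let $\mathcal W$ and $\mathcal E$ be the Hermitian dilations of $pW$ and $(\eta-p)\circ W$, divided by $\sigma\sqrt d$. Put $\mathcal A=\mathcal W+\mathcal E$. By (5), the nonzero eigenvalues of $\mathcal W$ are $\pm\theta+o(1)$. Let $P$ be the projection onto the range of $\mathcal W$.

Since $d\gg\log n$, Lemma 8 and (4) give $\|\mathcal E\|\le2+o(1)<t_0$ for all $\phi$, with high probability. Weyl's inequality then gives $\operatorname{rank}Q_\phi\le K$.

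**1. Moments of the noise.** Let $c_m$ be the $m$-th moment of the semicircle law on $[-2,2]$. We claim that, for each fixed $m$,
$$\|P\mathcal E^mP-c_mP\|\to0\quad\text{in probability}.\tag{14}$$

Expand $\mathbb E\mathcal E^m$ as a sum over walks. A walk contributes only if every one of its edges is repeated. Suppose it has $e\le m/2$ distinct edges and $v\le e+1$ vertices. The walks of a given shape that start at a given vertex contribute at most
$$Cn^{v-1}p^ed^{-m/2}\le Cd^{\,v-1-m/2}.$$
This is $o(1)$ unless $v-1=e=m/2$. In that case the walk is closed and traverses each edge of a tree once in each direction. There are $c_m$ such shapes.

The variances $\mathbb E|\mathcal E_{yy'}|^2$ are $O(1/n)$, and their row sums are $1+o(1)$ by (4). So each such shape contributes $1+o(1)$ to the diagonal entry. Bounding the operator norm by the largest absolute row sum gives $\|\mathbb E\mathcal E^m-c_mI\|=o(1)$.

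The range of $P$ lies in the span of the $2N$ normalized indicator vectors $f_a$ of the row and column label classes. These have disjoint supports, and $\|f_a\|_\infty^2\le2N/n$. Write $\mathcal E_w$ for the product of the entries along a walk $w$ of length $m$. Then
$$\sum_{a,b}\mathbb E\,|f_a^*(\mathcal E^m-\mathbb E\mathcal E^m)f_b|^2\le\Big(\frac{2N}n\Big)^2\sum_{w,w'}|\operatorname{Cov}(\mathcal E_w,\mathcal E_{w'})|.$$
A covariance vanishes unless the two walks share an edge and every edge occurs at least twice in total. Their union is then connected and has $e\le m$ edges. Each shape contributes at most $Cn^{e+1}p^ed^{-m}\le Cn$. The right-hand side is thus $O(N^2/n)=o(1)$, which proves (14).

**2. The outliers.** Let $L$ be the adjacency operator of the half-line on $\ell^2(\{0,1,\dots\})$, and let $\mathbf e$ be the first basis vector. Then $\langle\mathbf e,L^m\mathbf e\rangle=c_m$. Let $\mu_t$ be the spectral measure of $L+t\,\mathbf e\mathbf e^*$ at $\mathbf e$.

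Expand $P(\mathcal W+\mathcal E)^mP$ into words, insert $\mathcal W=P\mathcal WP$, and apply (14). Comparing with the expansion of $\langle\mathbf e,(L+t\,\mathbf e\mathbf e^*)^m\mathbf e\rangle$ gives
$$P\mathcal A^mP=g_m(\mathcal W)P+o(1),\qquad g_m(t)=\int y^m\,d\mu_t(y).\tag{15}$$
Here $g_m$ is a polynomial, and the error is in operator norm and in probability.

For $t=\pm\theta$, the rank-one perturbation $L+t\,\mathbf e\mathbf e^*$ has exactly one spectral point outside $[-2,2]$. It is the eigenvalue $t+t^{-1}$, with eigenvector $(t^{-j})_{j\ge0}$. Its mass under $\mu_t$ is $1-\theta^{-2}=\omega$.

Since $2<t_0<\theta+\theta^{-1}$, we can choose continuous functions
$$F_-(y)\le\mathbf 1\{|y|>t_0\}\le F_+(y)$$
that vanish on $[-2,2]$ and equal $1$ at $\pm(\theta+\theta^{-1})$. Each has integral $\omega$ against both $\mu_\theta$ and $\mu_{-\theta}$.

With high probability $\|\mathcal A\|\le\theta+3$. Approximating $F_\pm$ uniformly by polynomials on $[-\theta-3,\theta+3]$ and using (15), we get $PF_\pm(\mathcal A)P=\omega P+o(1)$. The same follows for the spectral projection of $\mathcal A$ onto $\{|y|>t_0\}$, which lies between $F_-(\mathcal A)$ and $F_+(\mathcal A)$.

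This projection and $P$ are block diagonal, with upper-left blocks $Q_\phi$ and $P_\phi$. Thus $\|P_\phi Q_\phi P_\phi-\omega P_\phi\|\to0$ in probability. This norm is at most one, so its expectation tends to zero uniformly in $\phi$. Markov's inequality gives the assertion about the average. ∎
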